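\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{minuscule}}
\newtheorem*{thmC}{Theorem \ref{sharp}}
\numberwithin{equation}{section}
\newcommand{\La}{\Lambda}\newcommand{\F}{\mathbb F}
\newcommand{\Qp}{\mathbb Q_p}\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\fS}{\mathfrak S}\newcommand{\fP}{\mathfrak P}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}\newcommand{\cE}{\mathcal E}
\newcommand{\cris}{\mathrm{cris}}\newcommand{\st}{\mathrm{st}}\newcommand{\der}{\mathrm{der}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Gr}{Gr}
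\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Pseudo-minuscule deformation rings]{$G$-valued deformation rings with pseudo-minuscule $p$-adic Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin proved that the Kisin resolution of a $G$-valued crystalline deformation ring of minuscule type is normal with reduced special fiber if $p\nmid|\pi_1(G^{\der})|$. We extend this to a refined resolution for types which have gaps up to $p$ at one embedding above each embedding of the residue field. We also prove reducedness in the semi-stable minuscule case, and replace the condition on $\pi_1$ by a necessary and sufficient one. The $p$-adic field and the residual representation are arbitrary. Examples show that our bounds on the Hodge type cannot be raised for any $p$, and that the refinement and one exception at $p=2$ are unavoidable.
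\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Patching proves automorphy on one component of a local deformation space at a time, so one needs to know what the components are. At places above $p$, Kisin \cite{Ki2} approached this question through a projective scheme over the deformation ring with the same generic fiber and with reduced special fiber. The connected components can then be read off in characteristic $p$. We give a range of Hodge types in which this works for reductive groups over arbitrary $p$-adic fields.

Let $K/\Qp$ be finite, with maximal unramified subfield $K_0$. Let $G$ be a split connected reductive group over the ring of integers $\La$ of a large $p$-adic field $F$, with residue field $\F$. Fix $\ov\eta:\Gamma_K\to G(\F)$ and dominant cocharacters $\mu=(\mu_\psi)_{\psi:K\to F}$. For $\star\in\{\cris,\st\}$, let $R=R^{\star,\mu}_{\ov\eta}$ be the $\La$-flat framed crystalline or semi-stable deformation ring of type $\mu$. Levin \cite{Lev} constructed a moduli space of $G$-Kisin modules $X=X^{\star,\mu}_{\ov\eta}$, projective over $R$, with $X[1/p]=\Spec R[1/p]$. His main theorem says that $X$ is normal with reduced special fiber if $\star=\cris$, $\mu$ is minuscule and $p\nmid|\pi_1(G^{\der})|$. We relax all three hypotheses.

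Let $h_\psi$ be the largest weight of $\mu_\psi$ on $\operatorname{Lie}G$. Put $m=p-1$ if $\star=\cris$, and $m=0$ if $\star=\st$. Our bound is the following.
\begin{itemize}
\item[(B)] Above each $\sigma:K_0\to F$ there is an embedding $\psi_\sigma$ such that $h_{\psi_\sigma}\le m+1$, and $h_\psi\le1$ for all other $\psi\mid\sigma$.
\end{itemize}
For $\star=\st$ this says that $\mu$ is minuscule. For $\star=\cris$ we call such $\mu$ \emph{pseudo-minuscule}, after the pseudo-Barsotti--Tate types of \cite{GLS}. We call $\mu$ \emph{critical} if all the inequalities in (B) are equalities. A minuscule crystalline type is never critical.

Let $\Pi$ be an ordered partition of the embeddings above each $\sigma$ into blocks. We say that $\Pi$ is \emph{adapted} if $\{\psi_\sigma\}$ is the first block whenever $h_{\psi_\sigma}>1$. Factoring Frobenius into one step for each block gives a projective morphism $X^\Pi\to X$ which is an isomorphism on generic fibers (\S\ref{resolutions}). If there is one block above each $\sigma$, then $X^\Pi=X$. For a block $b$ put $\nu_b=\sum_{\psi\in b}\mu_\psi$, and consider the condition:
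\begin{itemize}
\item[(N)] For each block $b$ on which $\mu$ is minuscule, the Schubert variety $S(\nu_b)$ in the affine Grassmannian of $G_\F$ is normal.
\end{itemize}
It holds if $p\nmid|\pi_1(G^{\der})|$. It also holds for every $G$ and $p$ if all blocks are singletons.

\begin{thmA}
Assume {\rm(B)}, and let $\Pi$ be adapted and satisfy {\rm(N)}. If $p=2$ and $\mu$ is critical, assume $G=\GL_d$. Then $X^\Pi$ is Cohen--Macaulay with reduced special fiber. It is normal if $\star=\cris$. It is formally smooth over $\La$ if $\mu$ is not critical and all blocks are singletons.
\end{thmA}

This contains Levin's theorem. It applies to $X$ itself in two further cases when $p$ is odd: for minuscule semi-stable types under his condition on $\pi_1$, and for every $G$ and all crystalline types with $h_\psi\le p$ when $K/\Qp$ is unramified. In general it describes the connected components of $\Spec R[1/p]$, and for $\star=\cris$ it shows that the normalizations of $X$ and $R$ have reduced special fiber (Corollary \ref{components}).

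In Levin's setting we find the exact hypothesis. Put $\nu_\sigma=\sum_{\psi\mid\sigma}\mu_\psi$.

\begin{thmB}
Let $\star=\cris$ and let $\mu$ be minuscule, with $G$ and $p$ arbitrary. The connected components of $\Spec R[1/p]$ correspond to those of the fiber of $X$ over the closed point of $\Spec R$. Moreover, the following are equivalent: $X$ is normal for all $\ov\eta$; $X_\F$ is reduced for all $\ov\eta$; every $S(\nu_\sigma)$ is normal.
\end{thmB}

Non-normal Schubert varieties were discovered in \cite{HLR} and classified for almost simple groups in \cite{BR}. For example, normality of $X$ fails for $\PGL_2$ over any ramified $2$-adic field when all $\mu_\psi$ are nonzero and minuscule. The remaining hypotheses of Theorem \ref{main} are needed too.

\begin{thmC}
Let $\star=\cris$. In each case below there is an $\ov\eta$ with the stated property.
\begin{enumerate}
\item Let $p$ be any prime, $K=\Qp(p^{1/(2p-1)})$ and $G=\GL_2$, with $(h_\psi)$ equal to $(p+1,1,\dots,1)$ or $(p,2,1,\dots,1)$. For $F/K$ unramified and large, the normalization of $X$ has non-reduced special fiber. So does every $X^\Pi$.
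\item Let $p\ge5$, $G=\GL_4$, and let $K/\Qp$ be totally ramified of degree $5$. For some pseudo-minuscule $\mu$ with all $h_\psi\le4$, the scheme $X$ is not normal.
\item Let $K=\mathbb Q_2$, $G=\SL_2$ and $\mu=(1,-1)$. Then $X_\F$ is not reduced.
\end{enumerate}
\end{thmC}

Part (1) concerns bounds which are uniform in $K$. We do not determine the best range for a given field. Normality of the unrefined resolution is recorded as unknown in general in \cite[\S1]{BLL}, and part (2) shows that it can fail when all gaps are less than $p$.

The closest earlier result is due to Bartlett \cite{Ba2}, extending \cite{Ba1}. For $\GL_d$ and pseudo-Barsotti--Tate types he introduced the resolution with singleton blocks, an analogue of the splitting models of \cite{PR}, and proved it formally smooth under a cyclotomic-freeness condition on $\ov\eta$. Booher and Levin \cite{BL} proved that $R$ is formally smooth for unramified $K$ and $h_\psi<p-1$, under further conditions including $p\nmid|\pi_1(G^{\mathrm{ad}})|$. Pham and Yin \cite{PY}, improving \cite{Ba3}, model $X_\F$ on a degeneration of a product of flag varieties when $\mu$ is regular and $\sum_{\psi\mid\sigma}h_\psi\le p+e-1$, with strict inequality for some $\sigma$. Here $e=[K:K_0]$, and the strict inequality excludes the critical case. Bartlett, Le Hung and Levin \cite{BLL} prove normality of a refined resolution for $\GL_3$ in parallel weight $(2,1,0)$ when $p\ge5$ and $3\mid e$, a case outside our range. All of these results concern crystalline representations.

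The proof has two ingredients. The first is a local presentation of $X^\Pi$. As in \cite{LLLM,BL}, we approximate Kisin's monodromy condition, and as in \cite{BLL} we use part of the monodromy operator as a coordinate. In the critical case the Kisin module does not determine the Galois action. We show that the missing datum is one element $N_0$ of the Lie algebra, which modulo a uniformizer is a fixed point of an affine map. The second ingredient is that the scheme of these fixed points is reduced. Its dimension comes from a count of orbits like the one for tame parameters in \cite{He}, and its generic smoothness from the structure of abelian nilradicals.

In \S2 we define $X^\Pi$ and collect the $p$-adic Hodge theory. The local presentation is given in \S3. In \S4 we analyze it and prove the three theorems.

\subsection{Notations and conventions}

We assume that $F$ contains the image of every embedding of $K$, and let $\varpi$ be a uniformizer. All constructions commute with finite extension of $F$. Normality, Cohen--Macaulayness and reducedness of $X_\F$ therefore descend to the non-split groups and reflex fields of \cite{Lev}. We enlarge $\F$ when needed. We write $\cO'$ for the ring of integers of a variable finite extension $F'/F$.

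Let $W=\cO_{K_0}$ and $f=[K_0:\Qp]$. Fix a uniformizer $\pi$ of $K$, with Eisenstein polynomial $E\in W[u]$ and a system $\pi^\flat$ of $p$-power roots. Let $\Gamma_\infty\subset\Gamma_K$ be the stabilizer of $\pi^\flat$. Put $t_\psi=u-\psi(\pi)$, $\fg=\operatorname{Lie}G$ and $\fg_W=\fg\otimes_{\Zp}W=\prod_\sigma\fg$.

Coefficient rings $A$ are complete local Noetherian $\La$-algebras with finite residue field. The ring $\fS_A=(W\otimes_{\Zp}A)[[u]]=\prod_\sigma A[[u]]$ has the $A$-linear Frobenius $\varphi$ with $\varphi(u)=u^p$. A prime on a function of $u$ denotes $d/du$. We write $\Gr_G=L^+G\backslash LG$, and $\cE^0$ for the trivial $G$-bundle.

\section{Kisin modules with $G$-structure and monodromy}

In this section we construct the resolutions and describe the action of $\Gamma_K$ in terms of a connection. The bound (B) is not used here.

\subsection{Local models}

Let $b$ be a block and $E_b=\prod_{\psi\in b}t_\psi$. Consider the ind-projective ind-scheme over $\La$ of $G$-bundles $\cE$ on the $u$-line with an isomorphism $\cE^0\to\cE$ away from $E_b=0$. Its special fiber is $\Gr_{G,\F}$, and its generic fiber is $\prod_{\psi\in b}\Gr_{G,F}$. Let $M_b$ be the flat closure of the product of the Schubert varieties of the $\mu_\psi$. This is the local model of \cite[\S3.2]{Lev} for the type equal to $\mu$ on $b$ and to $0$ elsewhere.

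A modification $\cE\dashrightarrow\cE_1$ has \emph{type $M_b$} if it defines a point of $M_b$ in one, hence any, local trivialization of $\cE$. If $C$ is a matrix for such a modification, then
\begin{equation}\label{poles}
\Big(\prod_{\psi\in b}t_\psi^{h_\psi}\Big)\Ad(C)\quad\text{and}\quad
\Big(\prod_{\psi\in b}t_\psi^{\max(1,h_\psi)}\Big)C'C^{-1}\quad\text{have no poles.}
\end{equation}
Indeed, these are closed conditions on the flat reduced scheme $M_b$, and they hold at geometric points of characteristic zero by the Cartan decomposition.

\begin{lemma}\label{locmod}
Suppose that $\mu$ is minuscule on $b$. There is a flat $\La$-scheme $\widetilde M_b$ with a finite morphism to $M_b$ which is bijective on geometric points and an isomorphism on generic fibers. Its special fiber is the normalization of $S(\nu_b)$ and is Cohen--Macaulay. If $S(\nu_b)$ is normal, then $\widetilde M_b=M_b$. If $M_b$ is normal at a point of $S(\nu_b)$, then so is $S(\nu_b)$.
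\end{lemma}

\begin{proof}
Choose a central extension $\widetilde G$ of $G$ by a split torus, with simply connected derived group. Lift $\mu$ and let $\widetilde M_b$ be the resulting local model. By \cite[Theorem 3.2.4]{Lev}, which holds whenever $p$ does not divide the order of $\pi_1$ of the derived group, its geometric special fiber is integral, normal and Cohen--Macaulay. This fiber contains $S(\tilde\nu_b)$ and has the same dimension, so it equals $S(\tilde\nu_b)$. The map $\Gr_{\widetilde G}\to\Gr_G$ is injective on the geometric points of each component, and maps each Schubert cell isomorphically to a Schubert cell. This gives the first two assertions.

If $S(\nu_b)$ is normal, then $\widetilde M_b\to M_b$ is a closed immersion on both fibers. It is then a surjective closed immersion into a reduced scheme. If $M_b$ is normal at a point, the finite birational map $\widetilde M_b\to M_b$ is an isomorphism near that point, and hence so is $S(\tilde\nu_b)\to S(\nu_b)$.
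\end{proof}

\subsection{Resolutions of deformation rings}\label{resolutions}

A $G$-Kisin module over $A$ is a $G$-bundle $\fP$ on $\fS_A$ with an isomorphism $\varphi^*\fP[1/E]\cong\fP[1/E]$. In a trivialization it is an element $C\in G(\fS_A[1/E])$, and a change of trivialization replaces $C$ by $gC\varphi(g)^{-1}$. We write $V(C)$ for the associated $G$-bundle on $A$ with its $\Gamma_\infty$-action.

By \cite[\S2.3]{Lev}, the $G$-Kisin lattices of a given large height in the \'etale $\varphi$-module over $R$ form a projective $R$-scheme with generic fiber $\Spec R[1/p]$. The scheme $X$ is the closure of this generic fiber. The ring $R[1/p]$ is reduced, and is regular if $\star=\cris$ \cite[\S3.3]{BG}.

Let $b_1,\dots,b_s$ be the blocks above $\sigma$. A \emph{chain} on $\fP$ consists, for each $\sigma$, of a factorization
\[
(\varphi^*\fP)_\sigma=\fP_0\dashrightarrow\fP_1\dashrightarrow\cdots\dashrightarrow\fP_s=\fP_\sigma
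\]
of Frobenius whose $j$th step has type $M_{b_j}$. The construction of \cite[\S2.3]{Lev}, carried out in a product of affine Grassmannians, shows that chains form a projective $X$-scheme.

The $E_b$ become coprime when $p$ is inverted. So over a finite flat $A$ a chain is unique if it exists, and over $\cO'$ it exists by properness of the $M_b$. The generic fiber of the scheme of chains thus maps to the reduced scheme $X[1/p]$ by a surjective closed immersion, which is an isomorphism. We define $X^\Pi$ to be the closure of this generic fiber. For $A$ finite flat, $X^\Pi(A)$ consists of the lifts classified by $R$, together with a $G$-Kisin lattice and a chain.

\subsection{The monodromy operator}

Put $\ell=0$ if $\star=\cris$ and $\ell=1$ if $\star=\st$, so that $m=(1-\ell)(p-1)$. Let $\pi_0\in\La$ be one of the $\psi(\pi)$, put $w=u/\pi_0$, and define
\[
\cT_A=\varprojlim_i\,(W\otimes A/\fm_A^i)[w].
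\]
This is an $\fS_A$-algebra with $\varphi(w)=\pi_0^{p-1}w^p$. For $A$ finite flat, $\cT_A[1/p]$ is the ring of functions on the disc $|u|\le|\pi|$. The element $c=p/\varphi(E)$ is a unit of $\cT_\La$, congruent to $c(0)$ modulo $\pi_0$. For $N\in\fg\otimes\cT_A[1/p]$, consider the equation
\begin{equation}\label{mono}
N=-u^\ell E\,C'C^{-1}+u^m c\,E\Ad(C)\varphi(N).
\end{equation}

\begin{prop}[Kisin]\label{kisin}
Let $C$ be a $G$-Kisin module over a finite flat $A$. The solutions of \eqref{mono} correspond bijectively, and functorially in $A$, to the extensions of $V(C)[1/p]$ to a crystalline {\rm(}$\ell=0${\rm)} or semi-stable {\rm(}$\ell=1${\rm)} representation of $\Gamma_K$. The Hodge type at $\psi$ is the relative position of $C$ at $t_\psi=0$.
\end{prop}

\begin{proof}
The equation says that Frobenius is horizontal for $\nabla=d+N\,du/(u^\ell E)$. Since $C$ is invertible away from the zeros of $E$, it continues $\nabla$ to the open unit disc. The continuation has at most simple poles, at the zeros of the $\varphi^i(E)$ and, if $\ell=1$, at $0$. In each representation of $G$ we obtain, after a Tate twist, a $(\varphi,N_\nabla)$-module of slope zero.

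By \cite[1.2.15, 1.3.8]{Ki1} and the theorem of Colmez and Fontaine, there is an exact tensor equivalence between such modules and semi-stable representations. The crystalline ones are those with no pole at $0$. By \cite[1.3.13, 2.1.5, 2.1.12]{Ki1}, forgetting $\nabla$ corresponds to restriction to $\Gamma_\infty$, and this restriction determines the Kisin module up to unique isogeny. The Tannakian formalism supplies the $G$-structure and the coefficients. For the Hodge type see \cite[\S\S2.4, 3.3]{Lev}.
\end{proof}

\subsection{The Galois action}

Let $\cO^\flat$ be the tilt of $\cO_{\mathbb C_p}$, with valuation $v(\pi^\flat)=1$, and embed $W[[u]]$ in $\Ainf=W(\cO^\flat)$ by $u=[\pi^\flat]$. Fix a generator $\varepsilon$ of $\Zp(1)$ and write $\gamma(u)=[\varepsilon]^{a(\gamma)}u$. Put $\theta=u^{1-\ell}\varphi^{-1}([\varepsilon]-1)$. Modulo $p$ we have
\begin{equation}\label{vtheta}
(p-1)\,v(\theta)=e+m.
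\end{equation}
An action of $\Gamma_K$ on $V(C)$ is recorded by the matrices $B_\gamma$ of the semilinear action on the base change of the Kisin module to $W(\operatorname{Frac}\cO^\flat)$. They satisfy
\begin{equation}\label{Bgamma}
B_\gamma=C\varphi(B_\gamma)\gamma(C)^{-1}.
\end{equation}
The divisibility in the next lemma is known (cf.\ \cite[\S4.3]{Lev}). We also need the leading term.

\begin{lemma}\label{leading}
Let $A$ be finite flat, and let $N$ be a solution of \eqref{mono} for which $V(C)$ is $\Gamma_K$-stable. In a faithful representation of $G$ we have $B_\gamma=1+\theta b_\gamma$, where $b_\gamma$ has entries in $\Ainf\otimes A$. The image of $\varphi(b_\gamma)$ under $\Ainf\to W(\ov\F_p)$ is $a(\gamma)c(0)\varphi(N(0))$. In particular $N(0)\in\fg_W\otimes A$.
\end{lemma}

\begin{proof}
We may forget $G$ and $A$. By \cite[Theorem 2.3.1 and \S3]{Liu}, $\varphi(B_\gamma)$ has entries in $\Ainf$, and over $B^+_{\cris}$ it is given by
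\[
\varphi(B_\gamma)=\sum_{i\ge0}\frac{(a(\gamma)\log[\varepsilon])^i}{i!}\,\mathcal N_i .
\]
Here $\mathcal N_i$ is the matrix of $(u\nabla_{d/du})^i$ on the Frobenius pullback. Thus $\mathcal N_0=1$, $\mathcal N_1=u^{p(1-\ell)}c\,\varphi(N)$ and $\mathcal N_{i+1}=u\mathcal N_i'+\mathcal N_1\mathcal N_i$. All Frobenius iterates of $\varphi(B_\gamma)-1$ lie in $\operatorname{Fil}^1$, so it is divisible by $[\varepsilon]-1$ in $\Ainf$ \cite[5.1.3]{Fo}.

Consider the multiplicative Gauss norms $|\sum p^j[x_j]|_r=\sup p^{-j}r^{v(x_j)}$ on $\Ainf[1/p]$. For $r\le|\pi|$ they extend to $B^+_{\cris}$. As $r\to0$, $|x|_r$ tends to the absolute value of the image of $x$ in $W(\ov\F_p)[1/p]$. In particular $|[\varepsilon]-1|_r\to0$. The recursion gives $|\mathcal N_i|_r\le r^{p(1-\ell)}M^i$ for $i\ge1$, with $M$ independent of $r$. Therefore
\[
\big|\varphi(B_\gamma)-1-\varphi(\theta)\,a(\gamma)c(0)\varphi(N(0))\big|_r=o(|\varphi(\theta)|_r).
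\]
It follows that $(\varphi(B_\gamma)-1)/([\varepsilon]-1)$ has norm $O(r^{p(1-\ell)})$. Each of its Teichm\"uller coefficients is then divisible by $u^{p(1-\ell)}$. This proves the divisibility, and the displayed estimate gives the leading term. Finally, some $a(\gamma)$ is a unit because $\pi^{1/p}\notin K$.
\end{proof}

The following criterion is used only for the counterexamples.

\begin{lemma}\label{stable}
Let $G=\GL_d$ and $\ell=0$, and let $C$ be a Kisin module over $\cO'$ for which \eqref{mono} has a solution. Suppose that for every $\gamma$ the equation $\xi=\ov C\varphi(\xi)\gamma(\ov C)^{-1}$ has no matrix solution $\xi\ne0$ with $v(\xi)\ge v(\theta)$. Then $V(C)$ is $\Gamma_K$-stable, and the action on its reduction depends only on $\ov C$.
\end{lemma}

\begin{proof}
Some lattice is $\Gamma_K$-stable, and its Kisin module is isogenous to $C$. As $\gamma(u)\equiv u\bmod\theta$, Lemma \ref{leading} shows that $\theta$ divides $B_\gamma-1$ over $\Ainf\otimes F'$. Suppose that $B_\gamma$ is not integral, and scale it to be integral with nonzero reduction $\xi$. Since $\Ainf/\theta$ is $p$-torsion free, $v(\xi)\ge v(\theta)$, and \eqref{Bgamma} gives a contradiction. The difference of two possible reductions of $B_\gamma$ solves the same equation, so it vanishes.
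\end{proof}

\section{Deformations of $G$-Kisin modules}

In this section we assume (B) and fix an adapted $\Pi$. We construct a ring $R^\nabla$ by explicit equations and compare it with a completed local ring of $X^\Pi$. Call $\sigma$ \emph{non-minuscule} if $h_{\psi_\sigma}>1$. For such $\sigma$ we write $\lambda=\mu_{\psi_\sigma}$ and $t=t_{\psi_\sigma}$, and $C_1$ for a matrix of the first step of a chain.

\subsection{A versal family}

Fix $n$ with $(p-1)n>e+m$. Let $H$ be the $\La$-scheme which classifies, for each $\sigma$, modifications $\cE^0\dashrightarrow\cE_1\dashrightarrow\cdots\dashrightarrow\cE_s$ of types $M_{b_1},\dots,M_{b_s}$ and a trivialization of $\cE_s$ modulo $u^n$. It is of finite type and smoothly equivalent to $\prod_bM_b$.

A trivialized $G$-Kisin module $\ov C$ over $\F$ with a chain defines a point $\ov y\in H(\F)$. Let $R_H$ be the completed local ring at $\ov y$. Extend the universal trivialization modulo $u^n$ to a full trivialization lifting the given one. The composite of the modifications is then a $G$-Kisin module $C$ over $R_H$, with a chain.

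\begin{lemma}\label{versal}
This family is the universal deformation of $\ov C$ with its chain and its trivialization modulo $u^n$. These deformations have no nontrivial automorphisms.
\end{lemma}

\begin{proof}
We show that a fully trivialized deformation over an Artinian $A$ is carried to a pullback of the family by a unique $g\in G(\fS_A)$ which is trivial modulo $u^n$ and modulo $\fm_A$. By induction, it is such a pullback modulo an ideal $I$ with $\fm_AI=0$. Its point of $H(A)$ gives a pullback over $A$, from which it differs by a change of the trivialization of $\cE_s$ in $1+u^n\fg_W[[u]]\otimes I$.

Let $g=1+\xi$ lie in this group. By \eqref{poles} and the choice of $n$, the action of $g$ fixes the point of $H(A)$. It changes the trivialization of $\cE_s$ by $1+\xi-\Ad(\ov C)\varphi(\xi)$. The operator $\Ad(\ov C)\varphi$ raises the $u$-adic order on $u^n\fg_W[[u]]\otimes I$, so exactly one $\xi$ gives the required change.
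\end{proof}

Fix a trivialization of $V(\ov C)$. Let $R_H^\square$ be the power series ring over $R_H$ which classifies its lifts to $V(C)$.

Let $Y\subset H_\F$ be the closed subscheme where, for each non-minuscule $\sigma$, the first step lies in the flag variety $u^\lambda G\subset\Gr_G$. On $Y$ the expression $uC_1'C_1^{-1}$ has no pole, so by \eqref{poles} neither do $u^eC'C^{-1}$ and $u^{e+m}\Ad(C)$. A point $y$ of $Y$ therefore defines an affine endomorphism of $\fg_W$,
\begin{equation}\label{Psi}
\Psi_y(N_0)=\big(-u^{e+\ell}C'C^{-1}+c(0)\,u^{e+m}\Ad(C)\varphi(N_0)\big)\big|_{u=0}.
\end{equation}
We define $Z\subset Y\times\fg_W$ by the equation $N_0=\Psi_y(N_0)$.

\subsection{The monodromy equations}

Put $D=(t_{\psi_\sigma}^m)_\sigma$. By (B) and \eqref{poles},
\[
\Omega=-u^\ell DE\,C'C^{-1}\qquad\text{and}\qquad\Xi=DE\Ad(C)
\]
have coefficients in $\fS_{R_H}$. Their components at a minuscule $\sigma$ are divisible by $D$.

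Let $A$ be a coefficient ring over $R_H$. For $g\in\fS_A$ let $[g]$ be its Weierstrass quotient by $D$. For $g\in\cT_A$, divide $w^mg$ by the monic polynomial $\pi_0^{-m}D$ in $w$, and multiply by $\pi_0^m$. This gives
\[
u^mg=D\,q(g)+r(g),\qquad q(g)\in\cT_A,\quad r(g)\in\pi_0(W\otimes A)[u],
\]
where $\pi_0^mw^i$ is read as $\pi_0^{m-i}u^i$ for $i<m$. Note that $q(1)=1$. Define
\[
\rho(N)=r(c\,\varphi N),\qquad \Phi(N)=[\Omega+\Xi\rho(N)]+\Xi\,q(c\,\varphi N).
\]
The linear part of the affine map $\Phi$ sends $\fg\otimes w\cT_A$ into $\fg\otimes\pi_0\cT_A$. So for each $N_0\in\fg_W\otimes A$ there is a unique $N\in\fg\otimes\cT_A$ such that $N(0)=N_0$ and $N-\Phi(N)$ is constant. We call it the \emph{prolongation} of $N_0$. For $A$ finite flat, uniqueness holds in $\fg\otimes\cT_A[1/p]$ as well.

\begin{lemma}\label{equations}
Let $A$ be finite flat, and let $N$ be the prolongation of $N_0\in\fg_W\otimes A$. Then \eqref{mono} has a solution with constant term $N_0$ if and only if
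\begin{itemize}
\item[(I)] $N_0=\Phi(N)(0)$, and
\item[(II)] $t\big(-C_1'C_1^{-1}+\Ad(C_1)\rho(N)\big)$ has no pole, for each non-minuscule $\sigma$.
\end{itemize}
The solution is then $N$. In particular it is integral.
\end{lemma}

\begin{proof}
Multiplied by $D$, equation \eqref{mono} reads $DN=\Omega+\Xi\rho(N)+D\,\Xi\,q(c\,\varphi N)$. By uniqueness of division, this means that $N=\Phi(N)$ and that $D$ divides $\Omega+\Xi\rho(N)$. The divisibility is automatic at a minuscule $\sigma$. At any other $\sigma$ it says that $t(-C'C^{-1}+\Ad(C)\rho(N))$ has no pole in $A[1/p]((t))$. This is (II), since $CC_1^{-1}\in G(A[1/p][[t]])$.
\end{proof}

The next argument adapts an idea of \cite{GLS}, in the form used in \cite{Ba3}.

\begin{lemma}\label{shape}
Suppose that some $\cO'$-point of $R_H$ has Hodge type $\mu$ and admits a solution of \eqref{mono} with integral constant term. Then $\ov y\in Y$.
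\end{lemma}

\begin{proof}
Fix a non-minuscule $\sigma$. Let $g\in G(F'[[t]])$ solve $g'=-\rho(N)g$, with $g=1$ at $t=0$. By (II), $t(C_1g)'(C_1g)^{-1}$ has no pole. In characteristic zero this means that the class of $C_1g$ in $\Gr_G$ is fixed by loop rotation. It has type $\lambda$, so it lies in $t^\lambda G$.

Computing $g$ modulo $t^p$ requires division only by $1,\dots,p-1$. As $\pi_0$ divides $\rho(N)$, the truncation of $g$ is integral and trivial modulo $\pi_0$. Lift it to $\tilde g\in G(\cO'[[t]])$, still trivial modulo $\pi_0$. Since $h_{\psi_\sigma}\le p$, loops congruent to $1$ modulo $t^p$ act trivially on $t^\lambda G$. So the $\cO'$-point $C_1\tilde g$ lies generically in the closed subscheme $t^\lambda G$, and hence lies in it. Its reduction is $\ov C_1$.
\end{proof}

Now let $\ov y\in Y(\F)$ and $\ov N_0\in\fg_W\otimes\F$. The Schubert cell of $\lambda$ is smooth over $\La$ and open in $M_{\{\psi_\sigma\}}$, so we may write $C_1=g_1t^\lambda g_2$ with $g_i\in G(R_H[[u]])$. Condition (II) then becomes
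\begin{equation}\label{roots}
\big(-g_2'g_2^{-1}+\Ad(g_2)\rho(N)\big)_\alpha\equiv0\bmod t^{\,i-1}
\quad\text{for all roots with }\langle\alpha,\lambda\rangle=-i\le-2.
\end{equation}
Let $R_H^\square[[N_0]]$ classify the lifts $N_0$ of $\ov N_0$, and let $R^\nabla$ be its quotient by (I) and \eqref{roots}. Put $\ov z=(\ov y,\ov N_0)$.

\begin{prop}\label{presentation}
The ring $R^\nabla$ is defined by $\operatorname{codim}(Y,H_\F)+f\dim\fg_\F$ equations. It is nonzero exactly when $\ov z\in Z$, and then $R^\nabla/\varpi$ is a power series ring over $\widehat\cO_{Z,\ov z}$.
\end{prop}

\begin{proof}
For each $\sigma$ there are $\sum(i-1)$ equations in \eqref{roots}, and this is the codimension of $u^\lambda G$ in the Schubert cell. Modulo $\varpi$ we have $\rho(N)=0$. So (II) is pulled back from the locus in the cell where $uC_1'C_1^{-1}$ has no pole, and this locus contains $u^\lambda G$.

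A tangent vector to the cell at a point of $u^\lambda G$ is given by elements $\xi_\alpha\in\F[u]/u^i$, for $\langle\alpha,\lambda\rangle=-i<0$. It is tangent to the locus when $\xi_\alpha'\equiv0\bmod u^{i-1}$. As $i\le p$, this says that each $\xi_\alpha$ is constant. Thus the locus coincides with $u^\lambda G$ near such a point, as in \cite{BL}, and (II) cuts out $Y$.

In $\cT_A/\varpi$ we have $u=0$, $c=c(0)$ and $\varphi(N)=\varphi(N_0)$. So on $Y$, equation (I) reduces to $N_0=\Psi_y(N_0)$.
\end{proof}

\subsection{Comparison with the resolution}

Let $\ov x\in X^\Pi(\F)$, and apply the above to its Kisin module and chain. Let $\widetilde\cO$ be the power series ring over $\widehat\cO_{X^\Pi,\ov x}$ which classifies trivializations modulo $u^n$. Lemma \ref{versal} gives a map $R_H^\square\to\widetilde\cO$.

Since $\widetilde\cO$ is flat, the ideals with finite flat quotient have intersection zero. By compactness, $\widetilde\cO$ is the inverse limit of these quotients, and every map to an Artinian coefficient ring factors through one of them. By Lemma \ref{leading}, the elements $N(0)$ over these quotients define $N_0\in\fg_W\otimes\widetilde\cO$. Lemmas \ref{shape} and \ref{equations} now show that $\ov y\in Y$ and give a map $R^\nabla\to\widetilde\cO$.

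\begin{prop}\label{comparison}
The map $R^\nabla\to\widetilde\cO$ is surjective. It identifies $\Spec\widetilde\cO[1/p]$ with a nonempty union of connected components of $\Spec R^\nabla[1/p]$.
\end{prop}

\begin{proof}
Consider a tangent vector $\widetilde\cO\to\F[\epsilon]$ which is trivial on $R^\nabla$. Its Kisin module, chain, trivializations and $N_0$ are constant, and we must show that its $B_\gamma$ are constant. The vector factors through a finite flat quotient, so Lemma \ref{leading} gives $B_\gamma\ov B_\gamma^{-1}=1+\epsilon\xi$ with $v(\xi)>v(\theta)$. By \eqref{Bgamma}, $\xi=\Ad(\ov C)\varphi(\xi)$, and hence $v(\xi)\ge p\,v(\xi)-(e+m)$. By \eqref{vtheta} this forces $\xi=0$. This proves surjectivity.

Let $J$ be the kernel. Let $x:R^\nabla\to B$ be a map to a finite local $F$-algebra whose reduction modulo $\fm_B$ kills $J$. It suffices to show that $x(J)=0$. For then $J[1/p]$ vanishes locally at each closed point of $\Spec\widetilde\cO[1/p]$, by Krull's intersection theorem.

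By Lemma \ref{equations} and Proposition \ref{kisin}, $x$ gives a representation $\eta:\Gamma_K\to G(B)$ of kind $\star$. Modulo $\fm_B$ it is the representation coming from $\widetilde\cO$, because the two have the same $C$ and $N$. In particular it has type $\mu$. Let $A_0$ be the image of $\widetilde\cO$ in $B/\fm_B$. By compactness, the image of $x$ and the entries of $\eta$ lie in a finite flat local subalgebra $A\subset B$ which maps onto $A_0$. The representation $\eta$, with the Kisin module, chain and trivialization given by $x$, is an $A$-point of $\widetilde\cO$. It induces $x$, by Lemma \ref{versal} and Proposition \ref{kisin}.
\end{proof}

\section{Local analysis}

We first prove that $Z$ is reduced of the expected dimension. The positive results then follow from Proposition \ref{comparison}. The last subsection contains the counterexamples.

\subsection{The scheme of fixed points}

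In this subsection we work over $\ov\F$. Let $r\in\{1,p\}$, and let $\kappa$ be a cocharacter whose weight spaces $\fg_i$ vanish for $|i|>r$. Put $\fu=\fg_{-r}$. Put $\delta=0$ if $r=1$, and $\delta=-d\kappa(1)$ if $r=p$.

\begin{lemma}\label{orbits}
Assume $p\ne2$ or $G=\GL_d$. Then $\delta+\fu$ meets finitely many $G$-orbits. For $N\in\delta+\fu$, the tangent space to the orbit at $N$ is $[\fg,N]$. Moreover, there is a cocharacter $\chi$ fixing $N$ which acts by $s\mapsto s^{2r}$ on the image of $\fu$ in $\fg/[\fg,N]$.
\end{lemma}

\begin{proof}
Let $G_1$ be the identity component of the centralizer of the restriction of $\kappa$ to the group scheme of $r$th roots of unity. It is reductive and fixes $\delta$. Its Lie algebra is $\fh=\fg_{-r}\oplus\fg_0\oplus\fg_r$, in which $\fu$ is an abelian nilradical. By \cite[\S2]{RRS}, every element of $\fu$ is conjugate under the centralizer of $\kappa$ to a sum of root vectors for mutually orthogonal roots $\beta_j$, each long in its simple factor of $G_1$. This gives finiteness, and we may assume $N=\delta+x$ with $x$ such a sum.

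The $\beta_j$ define a map $\SL_2\to G_1$ with nilpotent element $x$ and coroot $\tau=\sum\beta_j^\vee$. Write $\fh(i)$ and $\fu(i)$ for the weight spaces of $\tau$. If $\omega=-\kappa/r$, then $\tau=\omega-(\prod s_{\beta_j})\omega$. So the weights of $\tau$ lie in $[-2,2]$ on $\fh$, and in $[0,2]$ on $\fu$.

If $p$ is odd, $\fh$ is therefore a direct sum of simple $\SL_2$-modules of dimension at most $3$. Thus $[\fh,x]$ contains $\fh(1)+\fh(2)$ and has codimension $\dim\fh(0)+\dim\fh(1)$ in $\fh$. The centralizer of $x$ in $G_1$ has at least this dimension, since the parabolic subgroup defined by $\tau$ moves $x$ inside $\fh(2)$. On the sum of the remaining $\fg_i$, the operator $\operatorname{ad}N$ is invertible. Hence the centralizer of $N$ in $G$ is smooth, which gives the tangent space, and $[\fg,N]\supset\fu(1)+\fu(2)$.

For $\GL_d$ both conclusions hold for every $p$. Centralizers are smooth, $\fu$ is a space of linear maps, and $\fu(1)+\fu(2)=[\fg_0,x]$ consists of the maps sending $\ker x$ into $\operatorname{im}x$.

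Finally, $\chi=-2\kappa-r\tau$ fixes $\delta$ and $x$, and has weight $2r$ on $\fu(0)$.
\end{proof}

\begin{prop}\label{Z}
If $\mu$ is not critical, then $Z\to Y$ is an isomorphism. Under the hypotheses of Theorem \ref{main}, $Z$ is reduced and Cohen--Macaulay of pure dimension $\dim Y$.
\end{prop}

\begin{proof}
The $\sigma$-component of $\Psi_y(N_0)$ depends only on the $\sigma\circ\varphi$-component of $N_0$. If $\mu$ is not critical, then $\sum_{\psi\mid\sigma}h_\psi<e+m$ for some $\sigma$. By \eqref{poles} that component of $\Psi_y$ is constant, so the equations can be solved successively for $N_0$.

By (N) and Lemma \ref{locmod}, $Y$ is integral and Cohen--Macaulay. We may now assume that $\mu$ is critical, so that Lemma \ref{orbits} applies. The group $G_W=\prod_\sigma G$ acts on $Y$ through the trivializations of the last bundles, and $\Psi_{gy}=\Ad(g)\Psi_y$.

We claim that the image of the $\sigma$-component of $\Psi_y$ lies in a conjugate of $\delta+\fu$, where $\kappa$ is one of the $\mu_\psi$. If $e=1$ and $\ell=0$, write $C_\sigma=g_1u^\kappa g_2$ with $g_1\in L^+G$ and $g_2\in G$. Then \eqref{Psi} gives the claim with $r=p$. Otherwise the last block is minuscule. Since convolution surjects onto Schubert varieties, we can write $C_\sigma=g_1u^\kappa C_2$, with $\kappa$ minuscule and $C_2$ a product of $e-1$ steps. Then $u^{e+\ell-1}C_2'C_2^{-1}$ and $u^{e+m-1}\Ad(C_2)$ have no poles, and \eqref{Psi} gives the claim with $r=1$.

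Let $Z_1$ be an irreducible component of $Z$. By the claim, only finitely many $G_W$-orbits of $N_0$ occur on $Z$. So $N_0$ lies in a single orbit $O$ on a dense open $U\subset Z_1$, which we take to meet no other component. Consider
\[
G_W\times U\longrightarrow Y\times O,\qquad(g,y,N)\longmapsto(gy,N).
\]
On the fiber over $(y_1,N)$ we have $\Ad(g)N=\Psi_{y_1}(N)$, and $g$ determines $y$. So the fibers have dimension at most $\dim G_W-\dim O$, and $\dim Z_1\le\dim Y$. Counting equations gives the opposite inequality. Hence $Z$ is cut out by a regular sequence and is Cohen--Macaulay, and the displayed map is dominant. Dominance implies that $\Psi_y(O)\subset\ov O$ for all $y$, and that some $(y,N)\in U$ has $y$ in the smooth locus of $Y$.

It remains to find a smooth point of $Z$ on $Z_1$. The linear part $L_y$ of $\Psi_y$ preserves the tangent space $[\fg_W,N]$ of $O$. It thus acts on $\bigoplus_\sigma\fg/[\fg,N_\sigma]$, permuting the summands cyclically. The image of the differential of $N-\Psi_y(N)$ contains $(1-L_y)\fg_W$. It also contains $[\fg_W,N]$, because of the action of $G_W$ on $Y$. So $Z$ is smooth at $(y,N)$ unless $1$ is an eigenvalue of $L_y^f$ on $\fg/[\fg,N_\sigma]$, for one chosen $\sigma$.

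Take the cocharacter $\chi$ of Lemma \ref{orbits} in the $\sigma$-factor, conjugated as in the claim. The points $(\chi(s)y,N)$ form an irreducible subset of $Z$ through $(y,N)$, so they lie on $Z_1$. Replacing $y$ by $\chi(s)y$ multiplies the above endomorphism of $\fg/[\fg,N_\sigma]$ by $s^{2r}$. For general $s$ it has no eigenvalue $1$.
\end{proof}

\begin{cor}\label{flat}
Under the hypotheses of Theorem \ref{main}, for every $\ov z\in Z(\F)$ the ring $R^\nabla$ is $\La$-flat and Cohen--Macaulay, and $R^\nabla/\varpi$ is reduced.
\end{cor}

\begin{proof}
The ring $R_H^\square[[N_0]]$ is flat and Cohen--Macaulay by Lemma \ref{locmod}. By Propositions \ref{presentation} and \ref{Z}, the equations of $R^\nabla$ form a regular sequence modulo $\varpi$, with reduced quotient.
\end{proof}

\subsection{Applications to deformation rings}

We use two standard facts about a flat Noetherian $\La$-scheme with reduced special fiber. First, it is normal if its generic fiber is, by Serre's criterion. Second, every idempotent $\iota$ on its generic fiber is integral. Otherwise the least integral multiple $\varpi^j\iota$ would reduce to a nonzero nilpotent.

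\begin{thm}\label{main}
Assume {\rm(B)}, and let $\Pi$ be adapted and satisfy {\rm(N)}. If $p=2$ and $\mu$ is critical, assume $G=\GL_d$. Then $X^\Pi$ is Cohen--Macaulay with reduced special fiber. It is normal if $\star=\cris$. It is formally smooth over $\La$ if $\mu$ is not critical and all blocks are singletons.
\end{thm}

\begin{proof}
It suffices to consider the completed local ring at a closed point $\ov x$, which we may assume is $\F$-rational. By Corollary \ref{flat}, $R^\nabla$ is flat and $\Spec R^\nabla[1/p]$ is connected. So $R^\nabla=\widetilde\cO$ by Proposition \ref{comparison}, and the first assertion follows. For $\star=\cris$ the generic fiber is regular, which gives normality. In the last case $Z\cong Y$ is smooth.
\end{proof}

\begin{cor}\label{components}
Under the same hypotheses, the connected components of $\Spec R[1/p]$ correspond to those of the fiber of $X^\Pi$ over the closed point of $\Spec R$. If $\star=\cris$, the normalizations of $X$ and of $\Spec R$ have reduced special fiber.
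\end{cor}

\begin{proof}
The scheme $X^\Pi$ has the same idempotents as its generic fiber. By the theorem on formal functions it also has the same idempotents as its closed fiber. For $\star=\cris$, let $g$ be the map from $X^\Pi$ to $X$ or to $\Spec R$. The normalization of the target has structure sheaf $g_*\cO$, and $(g_*\cO)/\varpi$ embeds in the reduced sheaf $g_*(\cO/\varpi)$.
\end{proof}

\begin{thm}\label{minuscule}
Let $\star=\cris$ and let $\mu$ be minuscule, with $G$ and $p$ arbitrary. The connected components of $\Spec R[1/p]$ correspond to those of the fiber of $X$ over the closed point of $\Spec R$. Moreover, the following are equivalent: {\rm(a)} $X$ is normal for all $\ov\eta$; {\rm(b)} $X_\F$ is reduced for all $\ov\eta$; {\rm(c)} every $S(\nu_\sigma)$ is normal.
\end{thm}

\begin{proof}
Take one block above each $\sigma$. There are no equations (II). As $\mu$ is not critical, (I) can be solved for $N_0$, so $R^\nabla=R_H^\square$. Pulling back $\prod\widetilde M_b$ gives a finite local $R_H^\square$-algebra which is $\La$-flat, has the same generic fiber, and has reduced special fiber. So $\Spec R^\nabla[1/p]$ is connected, and $\widetilde\cO=R_H^\square$ by Proposition \ref{comparison}. This ring has connected regular generic fiber, so it is a domain. The connected components of $X$ are therefore irreducible, which gives the first assertion.

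Theorem \ref{main} gives (c)$\Rightarrow$(b), and Serre's criterion gives (b)$\Rightarrow$(a). Assume (a), and let $\nu^0_\sigma$ index the closed orbit in $S(\nu_\sigma)$. It is a weight of the representation of the complex dual group with highest weight $\nu_\sigma$. That representation occurs in the tensor product of the minuscule representations with highest weights $\mu_\psi$. So $\nu^0_\sigma=\sum_{\psi\mid\sigma}w_\psi\mu_\psi$ for some Weyl group elements $w_\psi$.

Put $C_\sigma=\prod t_\psi^{w_\psi\mu_\psi}$, a Kisin module for the maximal torus $T$. For $T$, equation \eqref{mono} is solved by iteration. We obtain a crystalline representation of type $\mu$, valued in $T(\La)$ by compactness. It reduces to a point $\ov x$ with $\ov C_\sigma=u^{\nu^0_\sigma}$. By (a) the ring $R_H^\square$ at this point is normal. Lemma \ref{locmod} then shows that $S(\nu_\sigma)$ is normal along its closed orbit. The non-normal locus is closed and $L^+G$-stable, so it is empty.
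\end{proof}

\subsection{Necessity of the hypotheses}

\begin{thm}\label{sharp}
Let $\star=\cris$. In each case below there is an $\ov\eta$ with the stated property.
\begin{enumerate}
\item Let $p$ be any prime, $K=\Qp(p^{1/(2p-1)})$ and $G=\GL_2$, with $(h_\psi)$ equal to $(p+1,1,\dots,1)$ or $(p,2,1,\dots,1)$. For $F/K$ unramified and large, the normalization of $X$ has non-reduced special fiber. So does every $X^\Pi$.
\item Let $p\ge5$, $G=\GL_4$, and let $K/\Qp$ be totally ramified of degree $5$. For some pseudo-minuscule $\mu$ with all $h_\psi\le4$, the scheme $X$ is not normal.
\item Let $K=\mathbb Q_2$, $G=\SL_2$ and $\mu=(1,-1)$. Then $X_\F$ is not reduced.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of {\rm(1)}]
Here $e=2p-1$, $E=u^e-p$ and $\varpi=\pi_0=\pi$. After a twist, $\mu_\psi=(h_\psi,0)$. Then $\prod t_\psi^{h_\psi}=DE$, where now
\[
D=(u-\pi)^{p-1}(u-\zeta\pi),\qquad\zeta^e=1,
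\]
with $\zeta=1$ in the first case and $\zeta\ne1$ in the second. As in \cite{BeL}, we use Kisin modules in companion form:
\[
C=\begin{pmatrix}y&1\\Q&0\end{pmatrix},\qquad Q=zDE,\qquad\ov y=u^p+u^{p+1},\quad\ov z=1.
\]
These have type $\mu$. The trace of \eqref{mono} can always be solved by iteration. With $\alpha=N_{11}-N_{22}$, $\beta=N_{12}$ and $\kappa=N_{21}$, the rest of \eqref{mono} reads
\begin{gather}
\alpha=EQ'/Q+u^{p-1}cE\,(2y\varphi\beta-\varphi\alpha),\qquad\kappa=u^{p-1}cEQ\,\varphi\beta,\label{e1}\\
zD\beta=-y'+u^{p-1}g,\qquad\text{where }g=c\,(\varphi\kappa+y\varphi\alpha-y^2\varphi\beta).\label{e2}
\end{gather}

\emph{Existence of a point.} Take $A=\La[[y_0,\dots,y_{p-1}]]$, $z=1$ and $y=\sum y_ju^j+u^p+u^{p+1}$. The ring $\mathcal R=A+\pi\cT_A$ contains $c$ and $\varphi(\cT_A)$, and $y\in\fm_A\mathcal R$. For $g\in\mathcal R$, the quotient of $u^{p-1}g$ by $D$ lies in $\cT_A$. The remainder lies in $A[u]$ and is congruent to $g(0)u^{p-1}$ modulo $\pi$.

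Equations \eqref{e1} and the quotient part of \eqref{e2} form an affine fixed point equation on $\cT_A^3$, whose linear part has square zero modulo $\fm_A$. So it has a solution, and this satisfies $\alpha\equiv\kappa\equiv0\bmod\pi^2$ and $\beta\equiv-1\bmod\fm_A$. The remainder part of \eqref{e2} gives $p$ equations in $A$. Modulo $\pi$ they generate $(y_0^2,y_1,\dots,y_{p-1})$. They therefore define a nonzero finite flat $\La$-algebra, and we get a solution of \eqref{mono} over some $\cO'$.

The matrix $\ov C\varphi(\ov C)$ is divisible by $u^p$, and its determinant has valuation $(p+1)(p+e)$. Iterating the equation of Lemma \ref{stable}, a nonzero solution $\xi$ satisfies
\[
(p^2-1)v(\xi)\le(p+1)(p+e)-2p<(p+1)(p+e-1)=(p^2-1)v(\theta).
\]
So that lemma gives $\ov\eta$ and a point $\ov x\in X(\F)$ with Kisin module $\ov C$.

Over the flat reduced ring $\widehat\cO_{X,\ov x}$, the universal Frobenius has no poles and has determinant a unit times $DE$. Lift the second basis vector, and take its image under Frobenius as the first. This puts the universal Kisin module in the above form. Let $x=y(0)\in\widehat\cO_{X,\ov x}$.

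\emph{The valuation of $x$.} Consider any $\cO'$-point of $\widehat\cO_{X,\ov x}$. Let $v$ now be the Gauss valuation on $\cT_{\cO'}[1/p]$, with $v(\pi)=1$, and put $b=\min(0,v(\beta))$. By Lemma \ref{leading}, $\beta(0)$ is integral, and $v(\varphi\beta-\beta(0))\ge b+1$. By \eqref{e1}, $\alpha$ and $\kappa$ have valuation greater than $b+1$. Also $v(x)>0$ and $v(y-x)>1$.

It follows that $g$ is a constant plus a term of valuation greater than $b+1$. So the quotient of $u^{p-1}g$ by $D$ has valuation greater than $b$. The quotient of $y'$ by $D$ is a unit. Hence \eqref{e2} shows that $b=0$ and that $\beta$ is a unit of $\cT_{\cO'}$.

Now \eqref{e2} gives $v(y')\ge p-1$, so $v(y-x)\ge p>e/2$. By \eqref{e1}, $v(\alpha)\ge e-1>e/2$ and $v(\kappa)>e$. If $v(x)>e/2$, these bounds give $v(g)>e$. If $v(x)\le e/2$, they show that $g$ equals $-c(0)\beta(0)x^2$ up to terms of valuation greater than $2v(x)$.

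Compare the coefficients of $(u-\pi)^{p-1}$ in \eqref{e2}. That of $zD\beta$ is a unit times $(1-\zeta)\pi$, and that of $y'$ is a unit times $p$. That of $u^{p-1}g$ has valuation at least $v(g)$, and equals $g$ when $g$ is constant. We conclude that $2v(x)=e$ if $\zeta=1$, and $2v(x)=1$ otherwise.

\emph{Conclusion.} In both cases $2v(x)$ is an odd integer $2j+1$, independent of the point. A function on the generic fiber which is bounded by $1$ lies in the normalization \cite[7.3.6]{dJ}. So $x_1=x/\pi^j$ and $x_1^2/\pi$ lie in the normalization of $\widehat\cO_{X,\ov x}$, while $x_1/\pi$ does not. Thus $x_1$ is a nonzero nilpotent modulo $\pi$. Normalization commutes with completion because $X$ is excellent. If some $X^\Pi$ had reduced special fiber, the proof of Corollary \ref{components} would give a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
Take
\[
\mu_1=\lambda=(4,2,2,0),\qquad\mu_2=\mu_3=(0,0,0,-1),\qquad\mu_4=\mu_5=(0,-1,-1,-1),
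\]
and $\Pi=(\{1\},\{2,3,4,5\})$. The sum over the second block is conjugate to $-\lambda$. Write $\F^4=V_1\oplus V_2$ with $V_i=\F^2$. Let $P_1,P_2$ vanish on $V_1$ and map $V_2$ to $V_1$ by the identity and by $\operatorname{diag}(0,1)$ respectively. Put $\ov C=1+P_1u^{-1}+P_2u^{-2}$.

Let $J=u^{-\lambda}L^+G\,u^\lambda$. For $g\in G(\ov\F)$, the element $u^\lambda g$ is the first step of a chain on $\ov C$ exactly when $g\ov Cg^{-1}$ lies in the closure of the $J$-orbit of the base point of $\Gr_G$. The group $L^{--}G=\ker(G(\ov\F[u^{-1}])\to G)$ is open in $\Gr_G$. Its closed subgroup $L^{--}G\cap J$ lies in the orbit and has the same dimension $\sum_{i<j}(\lambda_i-\lambda_j)$. So this subgroup is the intersection of $L^{--}G$ with the orbit closure, and the condition is $g\ov Cg^{-1}\in J$.

In terms of the flag $0\subset F_1\subset F_3\subset\ov\F^4$ defined by $g$, this says that $P_1$ and $P_2$ map each step into the preceding one. Equivalently $F_3=V_1\oplus L$ and $F_1=P_1L$, where $L$ is an eigenline of $\operatorname{diag}(0,1)$. So exactly two chains on $\ov C$ give points of $Y$.

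Since $Z\cong Y$, Corollary \ref{flat} lifts each of them to a solution of \eqref{mono} of type $\mu$ over some $\cO'$. The matrices $\ov C^{\pm1}$ have poles of order $2$, and $4<(p-1)v(\theta)$, so Lemma \ref{stable} applies. Both chains therefore define points of $X^\Pi$, for the same $\ov\eta$ and over the same point of $X$. By Lemma \ref{shape} the fiber has no other points. It is disconnected, so $X$ is not normal by Zariski's main theorem.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
Let $\ov x$ be the reduction of the torus-valued point $C=E^\mu$. On $Y$ write locally $C=g_1u^\mu g_2$ with $g_2$ constant. In characteristic $2$ we have $d\mu(1)=1$ and $c(0)=1$. By \eqref{Psi}, a point of $Z$ has $N_0=1+x\Ad(g_1(0))e_{21}$ for a scalar $x$, where $e_{21}$ is the elementary matrix. The remaining equation is $(z-1)^2x=0$, where $z$ is the lower right entry of $g_2g_1(0)$. The function $z-1$ is a local coordinate on the smooth scheme $Y$ at $\ov y$. So $Z$ has dimension $\dim Y$ and is not reduced at $\ov z$. As in Corollary \ref{flat}, $R^\nabla$ is flat.

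An $\cO'$-point of $R^\nabla$ gives a crystalline representation valued in $\SL_2(F')$. It also gives a point of the corresponding ring for $\GL_2$, for which $R^\nabla=\widetilde\cO$ by the proof of Theorem \ref{main}. So the representation is integral and lifts $\ov\eta$. Thus every $\cO'$-point of $R^\nabla$ factors through $\widetilde\cO$, and $R^\nabla=\widetilde\cO$ by Proposition \ref{comparison}.
\end{proof}

\end{document}
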